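# Time and temperature-dependent correlation function of impurities at finite density in a one-dimensional Fermi gas as a series of Fredholm determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Fermi gas with $\delta$-function interaction when both spin components have nonzero density. We expand its one-particle correlation function in the fugacity of one component, and express every coefficient through finite-dimensional integrals of an explicit Fredholm determinant. We prove that the series has a positive radius of convergence, and that its Mittag-Leffler sum equals the correlation function at every fugacity. This holds for repulsion and attraction of any strength, any positive temperature, and any time in the strip $-\beta<\operatorname{Im}t<0$. The real-time function is the boundary value. The leading term is the single-impurity representation of Gamayun, Pronko, and Zvonarev.

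## 1. Introduction

The Gaudin–Yang model of spin-$\frac12$ fermions with contact interaction was diagonalized in 1967 [1]. Determinant representations of its time-dependent thermal correlation functions are known in two regimes. The first is infinite coupling, solved at arbitrary densities by Izergin and Pronko [2] and later extended to nonequilibrium states [3]. The second is a single spin-down particle, the impurity, in a gas of spin-up particles. There Gamayun, Pronko, and Zvonarev [4] expressed the impurity correlation function, at any coupling and temperature, as an integral of Fredholm determinants.

Further results on one impurity include its equilibrium one-body function and its ejection Green's function [5], and the relaxation of its momentum [6]. The asymptotics of determinants of this kind have also been worked out recently [7]. For several impurities, Guan and Andrei [8] gave a contour-integral resolution of the identity at fixed particle number, and Ishiyama, Fujimoto, and Sasamoto [9] proved a propagator formula for the Hubbard chain. To our knowledge, no exact representation of the thermal correlation function is available when the coupling is finite and both densities are nonzero.

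Our main result is such a representation. It is a series in the impurity fugacity whose first term is the result of Ref. [4]. Unlike the usual virial expansion of a spectral function [10], it treats the gas density exactly in each term. We also prove that it can be summed to the exact correlation function at every impurity fugacity, including the unpolarized gas.

The plan of the paper is as follows. Section 2 defines the model and section 3 states the results. Section 4 writes the propagator as an integral of a determinant, and section 5 sums over the states of the gas. Section 6 constructs the thermodynamic limit and proves that it is analytic in the impurity fugacity. Section 7 identifies its Taylor coefficients and sums the series. The appendices contain trace bounds and two facts from complex analysis.

## 2. Model

This section fixes the notation. We set $\hbar=k_B=m=1$ and take

$$
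H=H_0+g\int dx\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow,\qquad
H_0=\frac12\sum_{\sigma=\uparrow,\downarrow}\int dx\,\partial_x\psi^\dagger_\sigma\,\partial_x\psi_\sigma ,\tag{2.1}
$$

where $\psi_\sigma$ are canonical Fermi fields and $g\neq0$ is real. We call the spin-up particles the gas and the spin-down particles the impurities. The inverse temperature $0<\beta<\infty$ and the gas fugacity $z_\uparrow=e^{\beta\mu_\uparrow}$ are arbitrary and fixed. The impurity fugacity is $z=e^{\beta\mu_\downarrow}$.

We place hard walls at $\pm L$, with $L$ an integer, and define

$$
G_L(x,x_0,t)=\frac{\operatorname{Tr}\big[z_\uparrow^{N_\uparrow}z^{N_\downarrow}\,e^{-(\beta-s)H}\psi_\downarrow(x)\,e^{-sH}\psi^\dagger_\downarrow(x_0)\big]}{\operatorname{Tr}\big[z_\uparrow^{N_\uparrow}z^{N_\downarrow}e^{-\beta H}\big]},\qquad s=it .\tag{2.2}
$$

This is the thermal average of $\psi_\downarrow(x,t)\psi_\downarrow^\dagger(x_0,0)$. It is holomorphic in the strip $0<\operatorname{Re}s<\beta$. We want to compute $G=\lim_{L\to\infty}G_L$. The problem of Ref. [4] is the case $z=0$. The spin-up function follows by exchanging the two fugacities.

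We write $\kappa=g/2$ and $\epsilon(k)=k^2/2$. The symbol $p_s$ denotes the one-particle operator $e^{-s\epsilon}$ on $L^2(\mathbb R)$, and also its kernel.

## 3. Results

Here we state the representation of $G$. Section 3.1 defines the determinant, section 3.2 gives the main result, and section 3.3 treats the limit of one impurity.

### 3.1 The Fredholm determinant

A *layer* consists of distinct initial points $\mathbf y=(y_1,\dots,y_M)$, distinct final points $\mathbf y'=(y'_1,\dots,y'_M)$, and a duration $s$ with $\operatorname{Re}s>0$. With $\operatorname{sign}0=0$, put

$$
\zeta(u)=-|g|\sum_{a=1}^M\operatorname{sign}(u-y_a),\qquad
\xi(k,d)=\begin{cases}k+i\kappa\operatorname{sign}d,&d\ne0,\\ 1,&d=0.\end{cases}\tag{3.1}
$$

For rapidities $\lambda_a\in\mathbb R+i\zeta(y_a)$, define

$$
K(u',u)=\int_{\mathcal C(u)}\frac{dk}{2\pi}\,e^{ik(u'-u)-sk^2/2}\prod_{a=1}^M\frac{\xi(k-\lambda_a,\,y'_a-u')\,\xi(k-\lambda_a,\,u-y_a)}{(k-\lambda_a)^2+\kappa^2}.\tag{3.2}
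$$

If $u$ is none of the $y_a$, the contour $\mathcal C(u)$ is the line $\mathbb R+i\zeta(u)$. If $u=y_a$, it is the line $\mathbb R+i\zeta(y_a)+i|g|$ together with a small counterclockwise circle around $\lambda_a+i\kappa$. Partial fractions reduce (3.2) to Gaussians and error functions. We split $K$ into four blocks:

$$
A(u',u)=K(u',u),\quad B_a(u')=K(u',y_a),\quad \tilde B_a(u)=K(y'_a,u),\quad D_{ab}=K(y'_a,y_b).\tag{3.3}
$$

Here $A$ is an operator on $L^2(\mathbb R)$ and $D$ is an $M\times M$ matrix. For a function $F$ of these blocks, let

$$
\mathsf S[F]=\sum_{\rho\in S_M}\operatorname{sign}\rho\int\prod_{a=1}^M\frac{g\,d\lambda_a}{2\pi}\prod_{\substack{y_a<y_b\\ y'_{\rho(a)}>y'_{\rho(b)}}}\frac{\lambda_a-\lambda_b+ig}{\lambda_a-\lambda_b-ig}\;F\Big|_{y'_a\to y'_{\rho(a)}} .\tag{3.4}
$$

Now take two layers, labelled 1 and 2, with durations $s$ and $\beta-s$ and with $M_1$ and $M_2$ points. On $L^2(\mathbb R)\oplus\mathbb C^{M_1}\oplus\mathbb C^{M_2}$ define the Fredholm determinant

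$$
\Delta=\det\begin{pmatrix}1+\Theta(A_2A_1-p_\beta)&\Theta A_2B_1&\Theta B_2\\ \tilde B_1&D_1&0\\ \tilde B_2A_1&\tilde B_2B_1&D_2\end{pmatrix},\qquad \Theta=\frac{z_\uparrow}{1+z_\uparrow p_\beta}.\tag{3.5}
$$

The operations $\mathsf S_1$ and $\mathsf S_2$ each act on the blocks of their own layer only.

### 3.2 Arbitrary impurity density

For an integer $\ell>\max(|x|,|x_0|)$, set

$$
\mathcal N^\ell_M=\frac1{(M!)^2}\int_{[-\ell,\ell]^{2M}}d\mathbf y\,d\mathbf y'\;\mathsf S_1\mathsf S_2[\Delta].\tag{3.6}
$$

Here layer 1 runs from $(x_0,\mathbf y)$ to $(x,\mathbf y')$, and layer 2 runs from $\mathbf y'$ to $\mathbf y$. Let $\mathcal Z_M^\ell$ be the same integral with layer 1 running from $\mathbf y$ to $\mathbf y'$, so that $\mathcal Z_0^\ell=1$. Disconnected parts are removed by the recursion

$$
G^\ell_M=\mathcal N_M^\ell-\sum_{j=0}^{M-1}G^\ell_j\,\mathcal Z^\ell_{M-j}.\tag{3.7}
$$

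**Theorem.** *Let $g\ne0$, $\beta>0$, $z_\uparrow>0$, $x,x_0\in\mathbb R$, and $-\beta<\operatorname{Im}t<0$.*

*(i) For each $M$, the integrals $G_M^\ell$ converge exponentially fast as $\ell\to\infty$. Their limit $G_M$ depends on $x$ and $x_0$ only through $x-x_0$.*

*(ii) The limit $G=\lim_{L\to\infty}G_L$ exists for every $z\ge0$, and extends holomorphically in $z$ to a complex neighbourhood of $[0,\infty)$. In a disc around $z=0$,*

$$
G=\sum_{M=0}^\infty G_M\,z^M .\tag{3.8}
$$

*(iii) For every $z\geq0$,*

$$
G=\lim_{n\to\infty}\sum_{M=0}^{n}\frac{G_M\,z^M}{\Gamma\big(1+M/\sqrt{\ln n}\,\big)} .\tag{3.9}
$$

*(iv) For $z>0$ and real $t$, the function $G_L$ converges, as a distribution in $(x,x_0,t)$, to the boundary value $G(x,x_0,t-i0)$.*

The neighbourhood and the disc in (ii) may depend on all the fixed parameters, including $t$.

The spectral function $\mathcal A$ is the Fourier transform of the real-time function. It can be obtained from (3.9) without approaching the boundary of the strip:

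$$
\mathcal A(x,\omega)=e^{\beta\omega/2}\int_{-\infty}^\infty dt\,e^{i\omega t}\,G(x,0,t-i\beta/2),\qquad z>0.\tag{3.10}
$$

Indeed, this identity holds at finite $L$ by the spectral decomposition, and it passes to the limit as an identity of distributions.

### 3.3 The limiting case of a single impurity

Let $M=0$, $x_0=0$, and $g>0$. There is one real rapidity $\lambda=\kappa\Lambda$, and $A_2=p_{\beta-s}$. Following Ref. [4], put

$$
\tau(q)=t\epsilon(q)-xq,\qquad \nu_\pm(q)=\frac{\kappa}{q-\lambda\pm i\kappa},\qquad h=\frac1\pi\int dk\,e^{-i\tau(k)}\nu_+(k)\nu_-(k),
$$

$$
e(q)=\int\frac{dk}{2\pi i}\,e^{-i\tau(k)}\Big[\frac{\nu_-(k)}{k-q-i0}-\frac{\nu_+(k)}{k-q+i0}\Big].
$$

For the block $A_1$, the product in (3.2) equals $1-2i\nu_+$ if $u<0$ and $u'>x$. It equals $1+2i\nu_-$ if $u>0$ and $u'<x$, and it equals $1$ otherwise. Fourier transformation of the blocks gives

$$
(A_1-p_s)(q',q)=\frac{e^{-iq'x}}{\pi}\,\frac{e(q')-e(q)}{q'-q},\qquad e^{iqx}B_1(q)=\tilde B_1(q)=\frac{e(q)}{\kappa\sqrt{2\pi}},\qquad D_1=\frac h{2\kappa^2}.
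$$

Moreover, $\Theta A_2=\vartheta e^{s\epsilon}$, where $\vartheta$ is the Fermi weight of the gas. Set $e_-=\sqrt{\vartheta/\pi}\,e^{i\tau/2}$ and $e_+=e\,e_-$. Expanding (3.5) in its last row and column, we find

$$
G_0=\frac1{2\pi}\int d\Lambda\,\big[(h-1)\det(1+\hat V)+\det(1+\hat V-\hat W)\big],\tag{3.11}
$$

with

$$
V(q,q')=\frac{e_+(q)e_-(q')-e_-(q)e_+(q')}{q-q'},\qquad W(q,q')=e_+(q)e_+(q').
$$

This is Eq. (3.1) of Ref. [4]. For $g<0$ that paper adds a separate bound-state term, whereas (3.5) covers both signs of $g$.

## 4. Bethe Ansatz

This section computes the propagator on the whole line. Let

$$
|\mathbf y,\mathbf u\rangle=\psi_\downarrow^\dagger(y_1)\cdots\psi_\downarrow^\dagger(y_M)\,\psi_\uparrow^\dagger(u_1)\cdots\psi_\uparrow^\dagger(u_N)|0\rangle .
$$

We show that, for $s>0$,

$$
\langle\mathbf y',\mathbf u'|e^{-sH}|\mathbf y,\mathbf u\rangle=\mathsf S\left[\det\begin{pmatrix}D_{ab}&\tilde B_a(u_j)\\ B_b(u'_i)&A(u'_i,u_j)\end{pmatrix}\right].\tag{4.1}
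$$

This is a determinant form of the contour representation of Ref. [8]. A related form of the eigenfunctions appears in Ref. [11]. We include a proof, along the lines of Refs. [9,12], because we need bounds on the integrand and the identification with the semigroup.

In this section we replace $|g|$ in the definitions of all contours by a parameter $\eta>0$, and allow complex $g$ with $0<|g|<2\eta$. At the end we set $\eta=|g|$.

### 4.1 Bounds on the kernel

Let all $y_a,y_a'$ lie in $[-\ell,\ell]$. The straight part of $\mathcal C(u)$ stays away from the poles. On it the factors in (3.2) are bounded, and

$$
|k-\lambda_a\pm i\kappa|^{-1}\le C\,\frac{1+|k|}{1+|\lambda_a|}.
$$

The circle contributes a residue which is Gaussian in $\operatorname{Re}\lambda_a$, and in which the same inequality applies to the other rapidities.

If $u<-\ell$ or $u'>\ell$, the numerator cancels all poles $\lambda_a+i\kappa$. The remaining poles lie below the contour, which can therefore be raised arbitrarily. If $u>\ell$ or $u'<-\ell$, the contour can likewise be lowered arbitrarily. If $u$ and $u'$ lie outside $[-\ell,\ell]$ on the same side, then $K=p_s$. Hence

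$$
\begin{gathered}
|A(u',u)-p_s(u'-u)|\le Ce^{-|u|-|u'|},\\
|B_a(u)|+|\tilde B_a(u)|\le\frac{Ce^{-|u|}}{1+|\lambda_a|},\qquad |D_{ab}|\le\frac C{(1+|\lambda_a|)(1+|\lambda_b|)} .
\end{gathered}\tag{4.2}
$$

The constant depends on $\ell$ and $M$, and is locally uniform in $g$ and in $\operatorname{Re}s>0$. The integrand of (4.1) is thus $O(\prod_a(1+|\lambda_a|)^{-2})$, and the integral is holomorphic in $0<|g|<2\eta$.

### 4.2 The propagator in terms of Yang's operators

Let $n=N+M$. In the sector $x_1<\dots<x_n$ the wave function takes values in $(\mathbb C^2)^{\otimes n}$. The Hamiltonian acts as $-\frac12\sum_j\partial_j^2$, with the boundary conditions

$$
(1+\Pi_j)\Psi=0,\qquad \tfrac12(1-\Pi_j)(\partial_{j+1}-\partial_j)\Psi=g\Psi\qquad\text{at }x_j=x_{j+1}.\tag{4.3}
$$

Here $\Pi_j$ exchanges spins $j$ and $j+1$. Yang's operators [1] are

$$
Y_j(q)=\frac{q\Pi_j+ig}{q+ig}=\Pi_j+(1-\Pi_j)\,g\int_0^\infty dv\,e^{iqv-gv},\tag{4.4}
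$$

where the integral form holds for $\operatorname{Im}q>-\operatorname{Re}g$. Define $Y_\pi(\mathbf k)$ for $\pi\in S_n$ by

$$
Y_{\rm id}=1,\qquad Y_{(j,j+1)\pi}=Y_j(k_{\pi^{-1}(j)}-k_{\pi^{-1}(j+1)})\,Y_\pi .
$$

The Yang–Baxter relation and $Y_j(q)Y_j(-q)=1$ make this definition consistent. We claim that the kernel of $e^{-sH}$ is

$$
U(\mathbf x'|\mathbf x)=\sum_\pi\operatorname{sign}\pi\int\prod_i\frac{dk_i}{2\pi}\,e^{ik_i(x'_{\pi(i)}-x_i)-sk_i^2/2}\;Y_\pi(\mathbf k).\tag{4.5}
$$

The contours are horizontal lines with $\operatorname{Im}(k_i-k_j)>-\operatorname{Re}g$ for $i<j$.

The function (4.5) solves the heat equation, and pairing $\pi$ with $(j,j+1)\pi$ gives (4.3). It remains to check its decay and its initial value.

The operator $Y_\pi$ contains one factor with argument $k_i-k_j$ for each pair $i<j$ with $\pi(i)>\pi(j)$. Insert (4.4) and integrate over $\mathbf k$. The term $\pi$ becomes a superposition of the Gaussians

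$$
(2\pi s)^{-n/2}e^{-|\mathbf d+\mathbf v|^2/2s},\qquad d_i=x'_{\pi(i)}-x_i,\qquad \mathbf v=\sum v_{ij}(\mathbf e_i-\mathbf e_j).
$$

The sum runs over the inverted pairs, $v_{ij}\ge0$, and the weights grow at most exponentially in the $v_{ij}$. For an inverted pair, $d_i-d_j\ge x_j-x_i>0$. Therefore $|\mathbf d+\mathbf v|^2\ge|\mathbf d|^2+|\mathbf v|^2$. Taking the scalar product of $\mathbf v$ with $(n,\dots,1)$ also gives $|\mathbf v|\ge c\sum v_{ij}$.

It follows that $U$ is entire in $g$, and that $U$ and its derivatives have Gaussian decay. Apply $U$ to a smooth function $f$ with compact support in the open sector. For $\pi\neq\mathrm{id}$, $|\mathbf d|$ is bounded below on this support, so these terms vanish in $L^2$ as $s\to0$. The identity term tends to $f$. For real $g$, the function $Uf$ thus lies in the domain of $H$ and solves $\partial_s\Psi=-H\Psi$ with initial value $f$. Hence $U=e^{-sH}$.

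### 4.3 Determinant representation

By analyticity it suffices to prove (4.1) for $0<g<2\eta$. Then $\mathcal C(u)$ can be replaced by the line $\mathbb R+i\zeta(u)$ for every $u$. We take $\operatorname{Im}k_i=\zeta(x_i)$ in (4.5).

Label the spin states by the positions $\alpha_1<\dots<\alpha_M$ of the down spins, and order the initial impurities so that $y_a=x_{\alpha_a}$. Define

$$
\varphi^\pm_\alpha(\lambda)=\frac1{k_\alpha-\lambda\mp i\kappa}\prod_{j<\alpha}\frac{k_j-\lambda\pm i\kappa}{k_j-\lambda\mp i\kappa},\qquad
F_{\boldsymbol\alpha'}(\mathbf k)=\sum_{\rho\in S_M}S_\rho\prod_a\varphi^+_{\alpha'_{\rho(a)}}(\lambda_a).
$$

Here $S_\rho$ is the product of the factors $S_{ab}=(\lambda_a-\lambda_b+ig)/(\lambda_a-\lambda_b-ig)$ over the pairs $a<b$ with $\rho(a)>\rho(b)$.

*Exchange relation.* Exchanging $k_j$ and $k_{j+1}$ turns the vector $F$ into $Y_j(k_j-k_{j+1})F$. There are three cases.

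- If neither site carries a down spin, the component is symmetric in $k_j,k_{j+1}$, and $Y_j$ acts on it as the identity.
- If one site does, each term is a symmetric factor times the pair of components $(k_{j+1}-\lambda-i\kappa,\ k_j-\lambda+i\kappa)$. The operator $Y_j$ maps this pair to $(k_j-\lambda-i\kappa,\ k_{j+1}-\lambda+i\kappa)$.
- If both sites do, the terms combine in pairs into symmetric multiples of
$$(k_{j+1}-\lambda_a-i\kappa)(k_j-\lambda_b+i\kappa)+S_{ab}\,(k_j-\lambda_a+i\kappa)(k_{j+1}-\lambda_b-i\kappa).$$
This expression is symmetric in $k_j,k_{j+1}$.

*Orthogonality.* We have

$$
\int\prod_a\frac{g\,d\lambda_a}{2\pi}\;F_{\boldsymbol\alpha'}(\mathbf k)\prod_a\varphi^-_{\alpha_a}(\lambda_a)=\delta_{\boldsymbol\alpha'\boldsymbol\alpha}.\tag{4.6}
$$

To prove this, fix $\rho$ and let $a=\rho^{-1}(M)$. The integrand decays quadratically in each rapidity. If $\alpha'_M>\alpha_a$, all poles in $\lambda_a$ lie below its contour, and the term vanishes. If $\alpha'_{\rho(M)}<\alpha_M$, all poles in $\lambda_M$ lie above its contour, and the term vanishes again. A nonzero term therefore requires

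$$
\alpha_M\le\alpha'_{\rho(M)}\le\alpha'_M\le\alpha_a\le\alpha_M .
$$

This forces $\rho(M)=M$ and $\alpha_M'=\alpha_M$. The $\lambda_M$ integral then separates and equals one. Induction on $M$ gives (4.6).

Now apply $Y_\pi$ to (4.6). By the exchange relation, $(Y_\pi)_{\boldsymbol\alpha'\boldsymbol\alpha}$ equals the left side of (4.6) with $k_j$ replaced by $k_{\pi^{-1}(j)}$ in $F$. In the term $\rho$, the factor depending on $k_i$ is

$$
\prod_a\frac{\xi(k_i-\lambda_a,\,\alpha'_{\rho(a)}-\pi(i))\;\xi(k_i-\lambda_a,\,i-\alpha_a)}{(k_i-\lambda_a)^2+\kappa^2}.
$$

The $k_i$ integral in (4.5) is therefore $K(x'_{\pi(i)},x_i)$, with $y'_a$ replaced by $y'_{\rho(a)}$ in (3.2). The sum over $\pi$ is a determinant. Reordering the creation and annihilation operators permutes its columns and rows with the same signs. This proves (4.1).

## 5. Summation over the gas states

This section shows that (3.6) is a normalized trace over an infinite gas. Let $0<s<\beta$. Let $\chi_\ell$ project on the states with all impurities in $[-\ell,\ell]$, and let $\chi'_L$ project on those with all gas particles in $[-L,L]$. Denote by $\operatorname{Tr}_M$ the trace over $M$ impurities and any number of gas particles. For the Hamiltonian on the whole line, we prove

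$$
\mathcal N_M^\ell=\lim_{L\to\infty}\frac{\operatorname{Tr}_M\big[z_\uparrow^{N_\uparrow}\chi'_L\chi_\ell\,e^{-(\beta-s)H}\chi_\ell\,\psi_\downarrow(x)e^{-sH}\psi_\downarrow^\dagger(x_0)\big]}{\operatorname{Tr}_0\big[z_\uparrow^{N_\uparrow}\chi_L'e^{-\beta H}\big]} .\tag{5.1}
$$

The same formula without the two fields gives $\mathcal Z_M^\ell$.

Insert (4.1) for both exponentials. If $D_j$ is invertible, the determinant of layer $j$ equals $\det D_j$ times the $N\times N$ determinant of the kernel $\bar A_j=A_j-B_jD_j^{-1}\tilde B_j$. Let $\chi$ be the indicator of $[-L,L]$. Andréief's identity and the Fredholm expansion give

$$
\sum_N\frac{z_\uparrow^N}{(N!)^2}\int_{[-L,L]^N}\!d\mathbf u\int_{\mathbb R^N}\!d\mathbf u'\,\det\bar A_2(u_i,u'_j)\,\det\bar A_1(u'_i,u_j)=\det(1+z_\uparrow\chi\bar A_2\bar A_1\chi).
$$

Multiply this by $\det D_1\det D_2$, and divide by the denominator of (5.1), which is $\det(1+z_\uparrow\chi p_\beta\chi)$. The result is (3.5) with $\Theta$ replaced by

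$$
\Theta_L=z_\uparrow\chi(1+z_\uparrow\chi p_\beta\chi)^{-1}\chi .
$$

To check this, eliminate first $D_2$ and then $D_1$ from (3.5). The identity extends to singular $D_j$ by continuity.

By (4.2), $A_2A_1-p_\beta$ is trace class, uniformly in the rapidities. For example, $(A_2-p_{\beta-s})p_s$ is the product of the Hilbert–Schmidt operators $(A_2-p_{\beta-s})e^{|u|/2}$ and $e^{-|u|/2}p_s$. Extracting the factors $(1+|\lambda|)^{-1}$ from the finite rows and columns bounds the determinant by $C\prod(1+|\lambda|)^{-2}$.

Before the division, this bound holds at fixed $L$ locally uniformly in complex $z_\uparrow$. Cauchy's estimates then justify exchanging the sum over $N$ with the integrals. After the division, the bound is uniform in $L$, because $\|\Theta_L\|\le z_\uparrow$. Since $\Theta_L\to\Theta$ strongly, dominated convergence proves (5.1).

The same bounds show that $\mathcal N_M^\ell$ and $\mathcal Z_M^\ell$ are holomorphic in $0<\operatorname{Re}s<\beta$.

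## 6. Thermodynamic limit at finite impurity density

This section proves that $G_L$ converges to an analytic function of $z$. Equilibrium states of one-dimensional continuum quantum systems were studied by Suhov [13]. To handle time-dependent functions, we combine Ginibre's loop representation [14] with a renewal decomposition of Ornstein–Zernike type [15], and interpolate in complex time.

Fix an integer $x_*>\max(|x|,|x_0|)$, and let $J=[\beta/3,2\beta/3]$. The positive constants $C,c,\delta,p$ may change from line to line. They do not depend on the size of the box or on $\ell$. They are uniform in $|x|,|x_0|<x_*$ and in $s$ on compact subsets of the strip.

### 6.1 Paths and gaps

Let $Z_n(z)$ be the partition function of a box of integer length $n$, with $Z_0=1$. Let $Q_{a,b}(s,z)$ be the numerator of (2.2) in the box $[a,b]$, where $a\le-x_*$ and $b\ge x_*$ are integers. In that case we write $n=b-a$.

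Order the particles of each species. Antisymmetry then becomes a Dirichlet condition at coinciding points, and the Feynman–Kac formula gives

$$
Z_n(z)=\sum_{N,M}\frac{z_\uparrow^Nz^M}{N!\,M!}\int d\nu^{N}\,d\nu^{M}\;\mathbf 1_{\rm adm}\,e^{-gI}.\tag{6.1}
$$

Here $\nu$ is the unnormalized Wiener measure on loops of duration $\beta$, integrated over the starting point. A configuration is admissible if its paths stay inside the box and paths of the same species never meet at equal times. The quantity $I$ is the sum of the local times $\int d\tau\,\delta(\gamma(\tau)-\gamma'(\tau))$ over pairs of paths of opposite spin.

Now consider $Q_{a,b}$ for $s\in J$. Suppose the inserted particle is the $i$th impurity from the left and the removed one is the $j$th. The fields contribute the sign $(-1)^{i-j}$. Since the order of the impurities is preserved, the paths between these two ranks join into one open path from $x_0$ to $x$. Its duration is $k\beta+s$, with $k=|i-j|$, and all other paths close. Thus $Q_{a,b}$ is given by (6.1) with one extra open impurity path, summed over $k\ge0$ with weight $(-z)^k$. Time along this path is read modulo $\beta$, and the path must avoid itself.

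A path *covers* the points of its range, and its *extent* is the length of that range. A *gap* is an integer point inside the box covered by no path. The weight of a configuration factorizes across a gap. Let $w_n(z)$ be the contribution to $Z_n$ of the configurations without gaps. Then

$$
\sum_{n\ge0}Z_nv^n=\frac1{1-w(v,z)},\qquad w(v,z)=\sum_{n\ge1}w_n(z)v^n .\tag{6.2}
$$

For every $s$ in the strip, define $W_{a,b}(s,z)$ recursively by

$$
Q_{a,b}=\sum_{a'=a}^{-x_*}\ \sum_{b'=x_*}^{b}Z_{a'-a}\,W_{a',b'}\,Z_{b-b'}.\tag{6.3}
$$

For $s\in J$, $W_{a,b}$ is the contribution to $Q_{a,b}$ of the configurations with no gap outside $(-x_*,x_*)$.

At a fugacity $r\ge0$ we have $Z_{n+n'}\ge Z_nZ_{n'}$. By appendix A, the limit $P(r)=\lim n^{-1}\ln Z_n(r)$ is finite, and

$$
1\le Z_n(r)\le e^{P(r)n}.
$$

### 6.2 Configurations without gaps

Fix $r_*>0$. We prove that there is $\delta>0$ such that

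$$
w_n(r)\le Ce^{(P(r)-\delta)n},\qquad 0\le r\le r_*,\tag{6.4}
$$

$$
|W_{a,b}(s,z)|\le C_r\,e^{(P(r)-\delta)n},\qquad |z|\le r,\quad 0<r\le r_*,\quad s\in J.\tag{6.5}
$$

Here $C$ and $\delta$ do not depend on $r$. It suffices to consider large $n$.

In either case, let $\mu_g$ be the positive measure on configurations at fugacity $r$, obtained by dropping the sign $(-1)^k$. Without the open path, its total mass $\|\mu_g\|$ is $Z_n(r)$. With the open path, (A.2) gives $\|\mu_g\|\le C_rn^pZ_n(r)$. To see this, take for $X$ and $X'$ in (A.2) the parities of the numbers of impurities to the left of $x_0$ and of $x$. By monotonicity in $r$, we also have $\|\mu_{g'}\|\le e^{C(g')n}$ for every real $g'$, uniformly in $r\le r_*$.

Choose an integer $R$. Mark $m\ge n/2R$ integer points inside the box and outside $[-x_*,x_*]$, at mutual distances at least $R$. Call a loop *short* if its extent $d$ is less than $R$, and *long* otherwise. A short loop covers at most one mark. A long loop $\gamma$ covers $j(\gamma)\le2d/R$ marks.

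The loops covering a given point have a finite $\nu$-measure $\nu_1$, and their extents have a Gaussian tail. Hence, for any $\theta>0$ and all sufficiently large $R$,

$$
\int_{\rm long}\big(e^{\theta Rj(\gamma)}-1\big)\,d\nu(\gamma)\le m.\tag{6.6}
$$

*Step 1: exceptional configurations.* We show that each of three sets has $\mu_g$-measure at most $e^{-n}$. For the last two we use the Cauchy–Schwarz inequality

$$
\mu_g(E)\le\|\mu_{2g}\|^{1/2}\mu_0(E)^{1/2}.
$$

We bound $\mu_0(E)$ by dropping all avoidance conditions except the self-avoidance of the open path. The loops then have an unnormalized Poisson measure of mass at most $e^{Cn}$. The open path alone has mass at most $\|\mu_0\|$.

(a) *The local time exceeds $c_1n$.* This set has measure at most $e^{-c_1n}\|\mu_{g-1}\|$. We take $c_1$ large.

(b) *Long loops cover more than $m/8$ marks.* By (6.6), the $\mu_0$-measure is at most $e^{Cn-\theta n/16}$, with $C$ independent of $\theta$ and $R$. We fix first $\theta$ and then $R$ sufficiently large.

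(c) *The open path $\gamma$ covers more than $m/8$ marks.* By self-avoidance, $\gamma(\tau+\beta)-\gamma(\tau)$ has a constant sign. Every value of $\gamma$ therefore lies between a value on its first period and a value on its last period. (For $k=0$ both periods mean the whole path.) So one of these two pieces has extent at least $n/40$.

This event has Wiener measure at most $Ce^{-cn^2}$, uniformly in $k$. Write $r^k=(2r^2)^{k/2}\,2^{-k/2}$ and apply the Cauchy–Schwarz inequality to the sum over $k$. The first factor is controlled by $\|\mu_0\|$ at fugacity $2r_*^2$. The $\mu_0$-measure of the set is thus at most $e^{Cn-cn^2}$.

*Step 2: opening gaps.* Let $E$ be the set of non-exceptional configurations in which every mark is covered. At least $3m/4$ marks are then covered only by short loops. Assign to each such mark the total local time of the loops covering it with all paths of opposite spin. These numbers add up to at most $2I\le4c_1Rm$. So at least $m/2$ of them are at most $16c_1R$. We call the corresponding marks *removable*.

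For a set $T$ of marks, let $E_T\subset E$ be the set on which all marks of $T$ are removable. Delete the loops covering $T$. The new configuration is admissible, and its set of uncovered marks is exactly $T$. The deletion lowers $I$ by at most $16c_1R|T|$. Integrating over the deleted loops gives

$$
\mu_g(E_T)\le c_2^{|T|}\,\mu_g(\text{the set of uncovered marks is }T),\qquad c_2=e^{16|g|c_1R+(z_\uparrow+r_*)\nu_1}.
$$

The events on the right are disjoint for different $T$. Multiplying by $c_2^{-|T|}$ and summing over $T$, we obtain

$$
(1+1/c_2)^{m/2}\,\mu_g(E)\le\|\mu_g\| .
$$

Together with step 1 and $P(r)\ge0$, this proves (6.4) and (6.5).

### 6.3 Analyticity in the fugacity

By (6.4), $w(v,r)$ converges in a larger disc than the left side of (6.2), whose radius of convergence is $e^{-P(r)}$. The coefficients are nonnegative, so

$$
\sum_{n\ge1}w_n(r)e^{-P(r)n}=1.\tag{6.7}
$$

The terms are bounded by $Ce^{-\delta n}$, uniformly in $r\le r_*$. We may therefore pass to limits in (6.7), which determines $P(r)$ uniquely. It follows that $P$ is continuous.

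Fix $z_0\in[0,r_*)$. Apply (6.4) with $r$ slightly larger than $z_0$, and use $|w_n(z)|\le w_n(r)$ for $|z|\le r$. This shows that $w(v,z)$ is holomorphic for $z$ near $z_0$ and $|v|<e^{-P(z_0)+\delta/2}$.

Since $w_1>0$, the only zero of $1-w(v,z_0)$ in $|v|\le e^{-P(z_0)}$ is the simple zero at $e^{-P(z_0)}$. By Rouché's theorem, for $z$ near $z_0$ there is exactly one zero in a slightly larger disc. It is holomorphic in $z$, and we denote it by $e^{-P(z)}$. Taking its residue in (6.2) gives

$$
Z_n(z)=e^{P(z)n}\big[\phi(z)+O(e^{-\delta n})\big],\tag{6.8}
$$

with $\phi$ holomorphic and nonzero near $z_0$.

We next extend (6.5) to complex $s$. By (6.2), the inverse of (6.3) is

$$
W_{a,b}=\sum_{i,j\ge0}\bar w_i\,Q_{a+i,b-j}\,\bar w_j,\qquad \bar w_0=1,\quad \bar w_i=-w_i\ \ (i\ge1),
$$

where $a+i\le-x_*$ and $b-j\ge x_*$. Equations (A.2) and (6.7) then give, on compact subsets of the strip,

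$$
|W_{a,b}(s,z)|\le C_r\,n^pe^{P(r)n},\qquad |z|\le r .
$$

On $J$ we have the better bound (6.5). The interpolation inequality (B.1) yields

$$
|W_{a,b}(s,z)|\le C_r\,n^pe^{(P(r)-\alpha\delta)n},\tag{6.9}
$$

where $\alpha>0$ depends only on the compact set containing $s$, and $\delta$ is the constant of (6.5).

Choose $r>z_0$ with $P(r)<P(z_0)+\alpha\delta/2$. Then choose a disc around $z_0$, contained in $|z|<r$, on which (6.8) holds and $\operatorname{Re}P(z)>P(z_0)-\alpha\delta/4$. Inserting (6.8) and (6.9) into (6.3), we find on this disc

$$
G_L=\frac{Q_{-L,L}}{Z_{2L}}=\phi(z)\sum_{a\le-x_*}\sum_{b\ge x_*}W_{a,b}(s,z)\,e^{-P(z)(b-a)}+O(e^{-cL}).\tag{6.10}
$$

The sum converges uniformly. Since $r_*$ and $z_0$ were arbitrary, $G$ exists and is holomorphic in a neighbourhood of $[0,\infty)$. By Cauchy's formula, the Taylor coefficients of $G_L$ at $z=0$ converge exponentially fast to those of $G$.

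## 7. Summation over the impurities

It remains to identify these Taylor coefficients with the limits of (3.7), and to sum the series. Constants in this section may depend on $M$.

For the Hamiltonian with walls at $\pm L$, and for $\ell\le L$, put

$$
\mathcal N_M^{\ell,L}=\frac1{Z_{2L}(0)}\operatorname{Tr}_M\big[z_\uparrow^{N_\uparrow}\chi_\ell\,e^{-(\beta-s)H}\chi_\ell\,\psi_\downarrow(x)e^{-sH}\psi_\downarrow^\dagger(x_0)\big].
$$

Define $\mathcal Z_M^{\ell,L}$ by omitting the fields, and $G_M^{\ell,L}$ by the recursion (3.7). Then $G_M^{L,L}$ is the $M$th Taylor coefficient of $G_L$.

### 7.1 Decorrelation in the free gas

Let $\mathbb E_L$ be the normalized average over mutually avoiding gas loops confined to $(-L,L)$. Let $\mathbb E'_L$ be the average in which only their starting points are confined, as in (5.1). In both ensembles the $j$-loop correlation functions are at most $z_\uparrow^j$. Hence, for $f\ge0$,

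$$
\mathbb E\prod_\gamma\big(1+f(\gamma)\big)\le\exp\Big(z_\uparrow\int f\,d\nu\Big).\tag{7.1}
$$

Let $\Gamma$ be a family of impurity paths with at most $M+1$ strands at any time. Let $F_\Gamma=e^{-gI}$ be its interaction weight with the gas. Using $p_\tau\le(2\pi\tau)^{-1/2}$ between successive contacts, we get

$$
\frac1{j!}\int I(\Gamma,\gamma)^j\,d\nu(\gamma)\le\frac{C^j}{\sqrt{j!}},\qquad j\geq1,
$$

uniformly in $\Gamma$. By (7.1) with $f=e^{q|g|I}-1$, every moment $\mathbb E F_\Gamma^q$ is bounded uniformly in $\Gamma$ and $L$.

Take two independent gas configurations from any of these ensembles. The probability that they have no common gap in a given interval of length $d$ is at most $Ce^{-\delta d}$. To see this, mark $m\ge d/2R$ points of the interval as in section 6.2. By (6.6) and (7.1), long loops cover more than half of the marks with exponentially small probability. Conditionally on all other loops, a given mark is free of short loops with probability at least $e^{-2z_\uparrow\nu_1}$. Successive conditioning at the remaining marks proves the claim.

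We now use the exchange argument of disagreement percolation [16]. Suppose an interval of length $d$ separates $\Gamma_1$ from $\Gamma_2$. For independent configurations $\omega$ and $\omega'$, the covariance of $F_{\Gamma_1}$ and $F_{\Gamma_2}$ is the mean of

$$
F_{\Gamma_1}(\omega)\,\big[F_{\Gamma_2}(\omega)-F_{\Gamma_2}(\omega')\big].
$$

Exchange the two configurations to the right of the first common gap in the interval. This preserves the measure and reverses the sign of the expression. Only pairs without a common gap therefore contribute, and Hölder's inequality gives

$$
\big|\mathbb E_LF_{\Gamma_1}F_{\Gamma_2}-\mathbb E_LF_{\Gamma_1}\,\mathbb E_LF_{\Gamma_2}\big|\le Ce^{-\delta d}.\tag{7.2}
$$

Similarly, let $\Gamma$ lie in $[-3L/4,3L/4]$ and let $L'\ge L$. Exchanging the loops between the first common gap in $(-L,-3L/4)$ and the first common gap in $(3L/4,L)$ gives

$$
\big|\mathbb E_LF_\Gamma-\mathbb E'_{L'}F_\Gamma\big|\le Ce^{-\delta L}.\tag{7.3}
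$$

### 7.2 The coefficients at imaginary time

Let $s\in J$ and $L\ge2\ell$. The quantity $\mathcal N_M^{\ell,L}$ is a signed integral of $\mathbb E_LF_\Gamma$ over the impurity paths. By (5.1), $\mathcal N_M^\ell$ is the limit as $L'\to\infty$ of the corresponding integral of $\mathbb E'_{L'}F_\Gamma$.

The impurity paths allowed by the two projectors $\chi_\ell$ have total measure $O(\ell^M)$. Those which leave $[-3L/4,3L/4]$ have measure $O(L^Me^{-cL^2})$. The same statements hold for $\mathcal Z$. Hence (7.3) gives

$$
|\mathcal N_M^{\ell,L}-\mathcal N_M^\ell|+|\mathcal Z_M^{\ell,L}-\mathcal Z_M^\ell|\le Ce^{-\delta L}.\tag{7.4}
$$

Next we remove the projectors. Label the open path by $0$ and the impurity loops by $1,\dots,j$. For a subset $T$ of the labels, let $\Phi(T)=\mathbb E_LF_{\Gamma_T}$ if the paths of $T$ obey the avoidance conditions, and let $\Phi(T)=0$ otherwise. Define the truncated function

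$$
\Phi^{c}=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{T\in\mathcal P}\Phi(T),
$$

where $\mathcal P$ runs over the partitions of $\{0,\dots,j\}$. The recursion (3.7) is division of formal power series. By the moment–cumulant formula,

$$
G_M^{\ell,L}=\sum_{k+j=M}\frac{(-1)^k}{j!}\int\Phi^{c}.
$$

The integral is over an open path of duration $k\beta+s$ and over $j$ loops. Each path is separately subject to the walls and to the projectors.

Suppose an interval of length $d$ separates the paths into two nonempty groups. By (7.2), every $\Phi(T)$ factorizes between the groups up to $O(e^{-\delta d})$. A truncated function vanishes under exact factorization, so $\Phi^c=O(e^{-\delta d})$.

Let $d_0,\dots,d_j$ be the extents of the paths, and let $d_*$ be the diameter of their union. If $d_*>\sum d_i$, there is a separating interval of length at least $(d_*-\sum d_i)/j$. Since $\Phi^c$ is also bounded, in all cases

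$$
|\Phi^c|\le Ce^{-\delta(d_*-\sum_i d_i)}.
$$

The extents have Gaussian tails, and the open path starts at $x_0$. This bound is therefore integrable, uniformly in $L$. The projectors affect only configurations with $d_*\ge\ell-x_*$. Consequently,

$$
|G_M^{\ell,L}-G_M^{L,L}|\le Ce^{-\delta\ell}.\tag{7.5}
$$

### 7.3 Complex and real time

Apply (A.2) and its version without fields, with $n=2L$ and $r=1/n$. By (6.8), the ratio $Z_n(1/n)/Z_n(0)$ is bounded. On compact subsets of the strip we therefore have

$$
|\mathcal N_M^{\ell,L}|+|\mathcal Z_M^{\ell,L}|+|G_M^{\ell,L}|\le CL^p .\tag{7.6}
$$

For $L\ge2\ell$, the difference $\mathcal N_M^{\ell,L+1}-\mathcal N_M^{\ell,L}$ is polynomially bounded on compact sets by (7.6). It is exponentially small on $J$ by (7.4). By (B.1), it is exponentially small on compact sets. Thus $\mathcal N_M^{\ell,L}$ converges to a holomorphic function of $s$. This function equals $\mathcal N_M^\ell$ on $J$, and hence in the whole strip. The same argument applies to $\mathcal Z$, so (7.4) holds on compact sets with a smaller $\delta$.

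Since (3.7) is polynomial, it follows that

$$
G_M^\ell-G_M^{\ell,2\ell}=O(e^{-\delta\ell}).
$$

Equations (7.5), (7.6), and (B.1) give in the same way

$$
G_M^{\ell,2\ell}-G_M^{2\ell,2\ell}=O(e^{-\delta\ell}).
$$

By (6.10), $G_M^{2\ell,2\ell}$ converges exponentially fast to the $M$th Taylor coefficient of $G$. Hence so does $G_M^\ell$.

The argument is unchanged if the interval $[-\ell,\ell]$ is shifted by a fixed amount. Since the integrand of (3.6) is translation invariant, $G_M$ depends only on $x-x_0$. This completes the proof of (i) and (ii).

To prove (iii), apply (B.2) with $\varepsilon_n=1/\sqrt{\ln n}$. We only need to discard the terms with $M>n$. By (ii), $|G_M|z^M\le C^{M+1}$. For $M>n$,

$$
\Gamma(1+\varepsilon_nM)^{1/M}\ge(\varepsilon_nn/e)^{\varepsilon_n},
$$

and the right side tends to infinity. The sum of the discarded terms therefore tends to zero.

To prove (iv), smear the two fields with smooth compactly supported functions $f$ and $f'$. They become bounded operators of norms $\|f\|_2$ and $\|f'\|_2$. Hölder's inequality for traces bounds the smeared $G_L$ on the closed strip by

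$$
z^{-\operatorname{Re}s/\beta}\,\|f\|_2\|f'\|_2 .
$$

For a test function $\varphi(t)$, the Cauchy–Riemann equations and an integration by parts then give

$$
\int dt\,\varphi(t)\,\big[G_L(t-i\varepsilon)-G_L(t)\big]=O(\varepsilon),
$$

uniformly in $L$. For each $\varepsilon>0$ the limit $L\to\infty$ exists by (6.10). The limits $L\to\infty$ and $\varepsilon\to0$ thus exist in either order and agree. This completes the proof of the theorem.

## 8. Discussion and outlook

We have extended the Fredholm determinant representation of Ref. [4] from one impurity to arbitrary chemical potentials of both components. The Bethe Ansatz enters only through the propagator on the line, so no string hypothesis is needed. The coefficient $G_1$ is the exact leading correction due to a finite impurity concentration, at any coupling and gas density.

The result has limits. It requires a positive temperature. The series is summed at $\operatorname{Im}t<0$, and the real-time limit is taken afterwards. We have not proved that the series converges on the real axis itself, where the exponent $\alpha$ in (6.9) vanishes. We used hard walls, whereas Ref. [4] uses a ring, and we have not proved independence of the boundary conditions. Finally, the dimension of the integrals grows with $M$, and we make no claim about the numerical efficiency of (3.9).

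A natural next step is to apply the asymptotic methods of Ref. [7] to the determinant (3.5). This could show how the decay rate of an impurity depends on the impurity concentration.

## Appendix A. Bounds on traces

This appendix proves the bounds used in sections 6 and 7. They hold for every real $g$, including $g=0$, in a box of integer length $n$. First,

$$
H\ge\tfrac14H_0-Cn .\tag{A.1}
$$

For $g\geq0$ this is immediate. Otherwise divide the box into cells of length $a$, with $1/a$ an integer. Consider a cell containing $q$ particles, and let $H_{\rm cell}$ be their Neumann kinetic energy. Apply the one-particle inequality

$$
|f(y)|^2\le(a^{-1}+\varepsilon^{-1})\|f\|^2+\varepsilon\|f'\|^2
$$

to each interacting pair, with $\varepsilon=1/(4|g|q)$. This bounds the modulus of the interaction in the cell by

$$
\tfrac12H_{\rm cell}+|g|q^2/a+4g^2q^3 .
$$

For $q\ge3$ the Pauli principle gives $H_{\rm cell}\ge cq^3/a^2$. If $a$ is small enough, the last two terms are then at most $H_{\rm cell}/4$. For $q\le2$ they are bounded by a constant. Summing over the cells proves (A.1). Comparison with the free gas now gives $Z_n\le e^{Cn}$ at any temperature and fugacities.

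Second, let $X$ and $X'$ be operators of norm at most one which conserve both particle numbers. Let $\sigma=\operatorname{Re}s\in[\varepsilon,\beta-\varepsilon]$ and $0<r\le r_*$. Then

$$
\sum_Mr^M\Big|\operatorname{Tr}_M\big[z_\uparrow^{N_\uparrow}Xe^{-(\beta-s)H}X'\psi_\downarrow(x)e^{-sH}\psi^\dagger_\downarrow(x_0)\big]\Big|\le\frac{Cn^p}{r}\,Z_n(r),\tag{A.2}
$$

where $p=\beta/\varepsilon$ and $C$ does not depend on $r$. Without the fields, the left side is at most $Z_n(r)$ by Hölder's inequality.

To prove (A.2), let $\hat N$ be the total particle number. Counting one-particle levels gives $\hat N\le H_0+Cn$. By (A.1), for large $c_3$,

$$
\hat H:=H+c_3n\ge1+(H_0+\hat N)/8 .
$$

The Sobolev inequality gives $\psi_\downarrow^\dagger(x)\psi_\downarrow(x)\le2H_0+\hat N$, so $\|\psi_\downarrow(x)\hat H^{-1/2}\|\le4$. By Hölder's inequality, the trace in the sector with $N$ gas particles and $M$ impurities, without its fugacity factor, is bounded by

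$$
16\big(\operatorname{Tr}_{N,M}e^{-\beta H}\big)^{1-\sigma/\beta}\big(\operatorname{Tr}_{N,M+1}\hat H^{\beta/\sigma}e^{-\beta H}\big)^{\sigma/\beta}
\le16\operatorname{Tr}_{N,M}e^{-\beta H}+16\operatorname{Tr}_{N,M+1}\hat H^pe^{-\beta H}.
$$

After summing over the sectors, it remains to bound $\operatorname{Tr}[z_\uparrow^{N_\uparrow}r^{N_\downarrow}\hat H^pe^{-\beta H}]$. The spectral part $\hat H\le c_4n$ contributes at most $(c_4n)^pZ_n(r)$. On the rest of the spectrum,

$$
\hat H^pe^{-\beta H}\le Ce^{\beta(c_3/2-c_4/4)n}\,e^{-\beta H/2}.
$$

For large $c_4$ this part is bounded by a constant, because the partition function at inverse temperature $\beta/2$ is at most $e^{Cn}$. This proves (A.2). The same estimates show that the traces are entire in $z$ and holomorphic in $s$.

## Appendix B. Two facts from complex analysis

*Two-constants theorem* [17]. Let $\Omega$ be a bounded open rectangle containing the segment $J$ and a compact set $\mathcal K$. There is $\alpha>0$, depending only on these sets, with the following property. If $f$ is holomorphic in $\Omega$, with $|f|\le a$ in $\Omega$ and $|f|\le a\varepsilon$ on $J$ for some $0<\varepsilon\le1$, then

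$$
|f|\le a\,\varepsilon^\alpha\quad\text{on }\mathcal K.\tag{B.1}
$$

We use this with rectangles whose closures lie in the strip $0<\operatorname{Re}s<\beta$.

*Mittag-Leffler summation* [18]. Let $f$ be holomorphic in a neighbourhood of the segment $[0,z]$, with Taylor coefficients $f_M$ at the origin. Then

$$
f(z)=\lim_{\varepsilon\downarrow0}\sum_{M=0}^\infty\frac{f_Mz^M}{\Gamma(1+\varepsilon M)} .\tag{B.2}
$$
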